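\documentclass[reqno,12pt]{amsart}

\usepackage{amsmath,amsthm,amsfonts,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\EQ}{\mathbb{E}_{\mathbb{Q}}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\bPhi}{\overline{\Phi}}

\begin{document}

\centerline{\bfseries Optimal constants in Talagrand's convolution inequality}
\vskip .3in
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\centerline{{\bf Abstract}}

\vskip .1in

We find the asymptotically optimal constant in Talagrand's convolution
inequality on the Boolean cube, on powers of any finite probability space,
and in Gauss space. In Gauss space the extremal tail is determined up to a
relative error that decays like a power of the level.

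\section{Introduction}

Let $T_\rho$, $0<\rho<1$, be the noise operator on $\{-1,1\}^n$ with the
uniform measure $\mu$, and put
\[
\Psi_\rho(\eta):=\sup\mu(T_\rho f>\eta),\qquad\eta>1,
\]
where the supremum is over all $n$ and all probability densities $f$.
Talagrand \cite{Talagrand} conjectured that $\eta\sqrt{\log\eta}\,\Psi_\rho(\eta)$
is bounded in $\eta$. Define $\Psi^\gamma_\rho$ in the same way from the
standard Gaussian measure $\gamma_n$ and the Ornstein--Uhlenbeck operator
$Q_\rho f(x)=\int f(\rho x+\sqrt{1-\rho^2}\,y)\,d\gamma_n(y)$.

After the work of Ball et al.\ \cite{BallEtAl}, the Gaussian problem was
solved by Eldan and Lee \cite{EldanLee} and Lehec \cite{Lehec}. Lu, Guo and
Fang \cite{LuGuoFang} proved the Boolean conjecture, building on
\cite{Chen,XiangZhang}. Shaposhnikov \cite{Sh} then gave martingale proofs
with the constants $[2(1-\rho^2)]^{-1/2}$ in Gauss space and
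$\sqrt{(1+\rho)/(1-\rho)}$ on the cube. Marsh \cite{Marsh} extended the
theorem to powers of a finite probability space. His constant for the noise
operator is of order $(1-\rho)^{-3/2}\sqrt{\log(1/(1-\rho))}$ as
$\rho\uparrow1$, with an unspecified dependence on the space.

Here we identify the optimal asymptotic constants in all three settings.
Write $\varphi$ and $\bPhi$ for the standard normal density and upper tail,
and let $\theta:=\sqrt{1-\rho^2}$. For $\eta\theta\geq1$ we prove
\begin{equation}\label{eq:gauss}
1-(\eta\theta)^{-4\theta^2/\rho^4}
\leq\frac{\Psi^\gamma_\rho(\eta)}{\bPhi\bigl(\sqrt{2\log(\eta\theta)}\bigr)}\leq1.
\end{equation}
In particular $\eta\sqrt{\log\eta}\,\Psi^\gamma_\rho(\eta)\to[4\pi(1-\rho^2)]^{-1/2}$.
On the cube we prove
\begin{equation}\label{eq:cube}
\lim_{\eta\to\infty}\eta\sqrt{\log\eta}\,\Psi_\rho(\eta)
=\sqrt{\frac{1+\rho}{1-\rho}\cdot\frac{D(\rho)}{2\pi\rho^2}},
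\end{equation}
where $D(\rho):=\frac{1+\rho}2\log(1+\rho)+\frac{1-\rho}2\log(1-\rho)$.
As $\frac12<D(\rho)/\rho^2<\log2$, the limit is less than a third of the
constant in \cite{Sh}. Our finite-$\eta$ estimates also improve both bounds of
\cite{Sh} wherever those improve Markov's inequality.

Formula \eqref{eq:cube} comes from a bound for arbitrary mixtures of product
densities whose factors take values in a fixed interval $[\alpha,\beta]$
(Theorem~\ref{thm:product}). Its leading constant is optimal for every
$\alpha<1<\beta$. It gives the exact analogue of \eqref{eq:cube} for every
finite probability space (Theorem~\ref{thm:limit}). If the smallest atom has
mass $p$, the limit is comparable to $\sqrt{\log(e+\rho/p)/(1-\rho)}$, within
absolute constants. The exact values of $\Psi_\rho$ and $\Psi_\rho^\gamma$ at
finite $\eta$ are not determined here; see Remark~\ref{rem:open}.

We follow the scheme of \cite{Sh}, which compares the integrals of a martingale
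over a superlevel set under two measures. The new ingredients are the choice of
this martingale, Gaussian comparisons in place of Cauchy--Schwarz, and a
three-point inequality that makes the scheme lossless on general spaces.
The shape of \eqref{eq:gauss} was anticipated by Gozlan, Madiman, Roberto and
Samson \cite{GMRS}, who also credit van Handel. They prove the bound
$\bPhi(\sqrt{2\log\eta})$ for log-convex densities. They obtain an upper bound
of the form \eqref{eq:gauss} under a semiconvexity assumption on the monotone
rearrangement, and show that this assumption can fail for log-semiconvex
densities.

\section{Gaussian case}

Let $B$ be a Brownian motion in $\mathbb{R}^n$ with augmented filtration
$(\cF_t)$, and let $(P_t)$ be its semigroup. Fix $0<s<1$ and $\eta>0$.
Until the proof of Theorem~\ref{thm:gauss}, $f\geq0$ is smooth and bounded,
with bounded gradient and $\E f(B_1)=1$. Set
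\[
F_t:=P_{1-t}f(B_t),\qquad d\Q:=F_1\,d\PP,\qquad A:=\{F_s>\eta\}.
\]
The Gaussian isoperimetric profile $I:=\varphi\circ\bPhi^{-1}$ is symmetric
about $\frac12$, vanishes at $0$ and $1$, and satisfies $II''=-1$.

Call a progressively measurable process $u$ on $[0,s]$ \emph{admissible} if
$\int_0^s|u_t|^2\,dt\leq1$ almost surely. Put
\[
U_t:=\int_0^tu_r\,dr,\qquad M_t:=\int_0^t\langle u_r,dB_r\rangle.
\]
As in \cite{Sh}, we continue $u$ on $(s,1]$ by $-U_s/(1-s)$. Since
$|U_s|^2\leq s$,
\begin{equation}\label{eq:return}
U_1=0,\qquad [M]_1=[M]_s+\frac{|U_s|^2}{1-s}\leq\frac1{1-s}.
\end{equation}

\emph{Plan of the proof.} For every admissible $u$ we show that
\[
\eta\,\E[1_AM_s]=\EQ[1_AM_1]\leq\frac{I(\Q(A))}{\sqrt{1-s}}.
\]
We then build $u$ from the set $A$, rather than from $F$, so that
$\E[1_AM_s]$ is at least $I(\PP(A))$, up to an arbitrarily small error.

The first lemma is the comparison identity of \cite{Sh}. We include a proof
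because our $u$ need not be bounded.

\begin{lemma}\label{lem:identity}
If $u$ is admissible, then $\EQ[1_AM_1]=\eta\,\E[1_AM_s]$.
\end{lemma}

\begin{proof}
Let $g:=(P_{1-s}f-\eta)_+$, a bounded Lipschitz function. The Clark--Ocone
integrand of $g(B_s)$ is $\E[\nabla g(B_s)\mid\cF_t]$. By It\^o's isometry,
\[
\E[1_A(F_1-\eta)M_s]=\E[g(B_s)M_s]
=\E\bigl[1_A\langle\nabla P_{1-s}f(B_s),U_s\rangle\bigr].
\]
Since $M_1-M_s=-\langle U_s,B_1-B_s\rangle/(1-s)$, Gaussian integration by
parts gives
\[
\E[(F_1-\eta)(M_1-M_s)\mid\cF_s]=-\langle\nabla P_{1-s}f(B_s),U_s\rangle.
\]
Hence $\E[1_A(F_1-\eta)M_1]=0$. Finally, $\E[1_AM_1]=\E[1_AM_s]$ because
$A\in\cF_s$.
\end{proof}

\begin{lemma}\label{lem:completion}
If $u$ is admissible, then $\EQ[1_AM_1]\leq I(\Q(A))/\sqrt{1-s}$.
\end{lemma}

\begin{proof}
The bracket of $M$ is bounded, so Girsanov's theorem applies: for real
$\lambda$, the process $B-\lambda U$ is a Brownian motion under the density
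$e^{\lambda M_1-\lambda^2[M]_1/2}$. Its value at time $1$ is $B_1$. As observed
in \cite{Sh}, it follows that
\[
\EQ\,e^{\lambda M_1-\lambda^2[M]_1/2}=\E f(B_1)=1.
\]
Take a standard normal variable $G$ independent of $B$. By \eqref{eq:return}
we may define
\[
N:=M_1+G\sqrt{(1-s)^{-1}-[M]_1}.
\]
Integrating out $G$ gives $\EQ e^{\lambda N}=e^{\lambda^2/(2(1-s))}$. Thus
$\sqrt{1-s}\,N$ is standard normal under $\Q$. Its integral over an event of
probability $q$ is at most its integral over an upper tail of probability
$q$, which equals $I(q)$. It remains to note that $\EQ[1_AM_1]=\EQ[1_AN]$.
\end{proof}

The next computation is related to the martingale proofs of Gaussian
isoperimetry in \cite{CHL,BM} and to the time change used in \cite{Eldan}.

\begin{lemma}\label{lem:control}
The supremum of $\E[1_AM_s]$ over admissible $u$ is at least $I(\PP(A))$.
\end{lemma}

\begin{proof}
Fix $0<\varepsilon<\frac12$. The martingale
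$p_t:=\varepsilon+(1-2\varepsilon)\PP(A\mid\cF_t)$ has a representation
$dp_t=\langle\zeta_t,dB_t\rangle$. Define
\[
r_t:=\exp\Bigl(-\frac12\int_0^t\frac{|\zeta_v|^2}{I(p_v)^2}\,dv\Bigr),
\qquad u_t:=\frac{r_t\zeta_t}{I(p_t)}.
\]
Then $\int_0^s|u_t|^2dt=1-r_s^2$, so $u$ is admissible. It\^o's formula and
$II''=-1$ give
\[
d\bigl(r_tI(p_t)\bigr)=r_tI'(p_t)\,dp_t-\langle u_t,\zeta_t\rangle\,dt.
\]
The coefficient of $dp_t$ is bounded, and $I(p_s)=I(\varepsilon)$. Therefore
\[
(1-2\varepsilon)\E[1_AM_s]=\E[p_sM_s]
=\E\int_0^s\langle u_t,\zeta_t\rangle\,dt\geq I(p_0)-I(\varepsilon).
\]
Let $\varepsilon\downarrow0$.
\end{proof}

\begin{theorem}\label{thm:gauss}
Let $f$ be any probability density with respect to $\gamma_n$, let $\eta>0$,
and let $A:=\{Q_\rho f>\eta\}$. Then
\begin{equation}\label{eq:iso}
\eta\sqrt{1-\rho^2}\;I\bigl(\gamma_n(A)\bigr)
\leq I\Bigl(\int_AQ_\rho f\,d\gamma_n\Bigr).
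\end{equation}
Moreover, \eqref{eq:gauss} holds whenever $\eta\sqrt{1-\rho^2}\geq1$.
\end{theorem}

\begin{proof}
For $s=\rho^2$, the variable $F_s$ has the law of $Q_\rho f$ under $\gamma_n$.
So the three lemmas give \eqref{eq:iso} for smooth bounded $f$ with bounded
gradient. Approximating a general $f$ in $L^1(\gamma_n)$ gives \eqref{eq:iso}
at every $\eta$ with $\gamma_n(Q_\rho f=\eta)=0$. Both sides are
right-continuous in $\eta$, so it holds for all $\eta$.

Now let $\eta\theta\geq1$ and $a:=\sqrt{2\log(\eta\theta)}$. Put
$m:=\gamma_n(A)$ and $q:=\int_AQ_\rho f\,d\gamma_n\geq\eta m$. If
$m>\frac12$, then $q>m$ and $I(q)<I(m)$, which contradicts \eqref{eq:iso}.
Thus $m\leq\frac12$ and
\[
I(m)\leq\frac{\varphi(0)}{\eta\theta}=\varphi(a),
\]
which means that $m\leq\bPhi(a)$.

For the lower bound take $n=1$ and let $f\,d\gamma_1$ converge weakly to the
point mass at $a/\rho$. Then $Q_\rho f(x)$ converges to
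\[
\theta^{-1}\exp\Bigl(\frac{x^2}2-\frac{(x-a)^2}{2\theta^2}\Bigr).
\]
This exceeds $\eta=e^{a^2/2}/\theta$ exactly when $a<x<a'$, where
$a':=a(2-\rho^2)/\rho^2$. By Fatou's lemma,
$\Psi^\gamma_\rho(\eta)\geq\bPhi(a)-\bPhi(a')$. Since $e^{x^2/2}\bPhi(x)$ is
decreasing,
\[
\bPhi(a')/\bPhi(a)\leq e^{-(a'^2-a^2)/2}=(\eta\theta)^{-4\theta^2/\rho^4}.
\qedhere
\]
\end{proof}

\begin{remark}
Komatu's inequality $\bPhi(a)\leq2\varphi(a)/(a+\sqrt{a^2+2})$, $a\geq0$,
from \cite{Komatu} implies $\bPhi(a)\leq\varphi(a)/\sqrt{a^2+1/2}$. Hence
\[
\Psi^\gamma_\rho(\eta)\leq
\frac1{\eta\theta\sqrt{4\pi(\log(\eta\theta)+1/4)}},\qquad\eta\theta\geq1.
\]
The Gaussian bound of \cite{Sh} improves Markov's inequality only when
$2\theta^2\log\eta>1$. In that range $\log(1/\theta)<e^{-1}\log\eta$, so the
last display is at most $0.51$ times that bound.

If $2\pi\rho^2\leq1$, then $\log\theta\geq-1/4$. Also, $\eta\theta<1$ implies
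$4\pi\theta^2\log\eta\leq2\pi\rho^2\leq1$, so Markov's inequality covers these
$\eta$. For such $\rho$, the best constant valid for all $\eta>1$ is therefore
exactly $[4\pi(1-\rho^2)]^{-1/2}$.
\end{remark}

\section{Boolean case and product spaces}

Let $\mu$ be the product of arbitrary probability spaces $(\Omega_i,\mu_i)$,
$1\leq i\leq n$, and let $0<\alpha<1<\beta$. An \emph{$(\alpha,\beta)$-mixture}
is a function
\[
F(x)=\int\prod_{i=1}^nk_i(w,x_i)\,d\Pi(w),
\]
where $\Pi$ is a probability measure, the $k_i$ are jointly measurable,
$\alpha\leq k_i\leq\beta$, and $\int k_i(w,\cdot)\,d\mu_i=1$.

For example, let $(\Omega,\nu)$ be finite with smallest mass $p\in(0,1)$, and
let $T_\rho$ be the tensor power of $f\mapsto\rho f+(1-\rho)\int f\,d\nu$.
For every density $f$, the function $T_\rho f$ is a mixture with
$\Pi=f\,d\nu^{\otimes n}$ and
\begin{equation}\label{eq:parameters}
\alpha=1-\rho,\qquad\beta=1-\rho+\rho/p.
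\end{equation}
Tensor powers of the positive kernels considered in \cite{Marsh} also produce
mixtures.

With $\ell(s):=s\log s/(s-1)$ and $\ell(1):=1$, define
\[
C=C(\alpha,\beta):=\beta\,\frac{\ell(\beta)-\ell(\alpha)}{\beta-\alpha},
\qquad
\kappa(\alpha,\beta):=\sqrt{\frac{C(\alpha,\beta)}{2\pi\alpha}}.
\]
On the cube $C=(1+\rho)D(\rho)/\rho^2$, and $\kappa$ is the right-hand side of
\eqref{eq:cube}. For a general mixture we set $\rho:=1-\alpha$.

\emph{Plan of the proof.} We construct a $\mu$-martingale $M$ that is close to
the stopped process $\log F_k$. On $A=\{F>\eta\}$ it is then at least
$\log\eta$, up to a small error. As in \cite{Sh}, it has a companion $S$,
a martingale under a measure $\Q$ extending $F\,d\mu$, with
\[
\eta\,\E_\mu[1_AM]\leq\EQ[1_AS].
\]
Two sharp inequalities in one coordinate show that the predictable variance of
$S$ is essentially at most $(C/\alpha)\log\eta$. A central limit estimate then
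bounds $\EQ S_+$ by about $\kappa\sqrt{\log\eta}$.

We begin with one coordinate. Let $h$ be a probability density on a
probability space $(\Omega,\nu)$, with $\alpha\leq h\leq\beta$. Integrals
without a measure are taken with respect to $\nu$ in each variable. Put
\[
\begin{gathered}
c(x,y):=\Bigl(1-\frac{h(y)}{h(x)}\Bigr)_+,\qquad
H:=\int h\log h,\qquad J:=\iint h(x)c(x,y)^2,\\
a(x):=\int c(x,y)\,d\nu(y),\qquad b(x):=\int c(y,x)\,d\nu(y),\qquad m:=a-b.
\end{gathered}
\]
Thus $m(x)$ is the average over $y$ of $(h(x)-h(y))/\max(h(x),h(y))$. It is a
nondecreasing function of $h(x)$, and $|m|\leq1$. Exchanging $x$ and $y$, and
using Jensen's inequality for the last relation, we get
\begin{equation}\label{eq:m}
\int m=0,\qquad\int hm=J,\qquad\int hm^2\leq2J.
\end{equation}
The first assertion below is a modified logarithmic Sobolev inequality of the
type studied in \cite{BL}.

\begin{lemma}\label{lem:entropy}
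We have $H\leq CJ$, with equality if $h$ takes only the values $\alpha$ and
$\beta$. Moreover,
\[
\int h\log^2h\leq4CH,\qquad\tfrac12\max(1,\log\beta)\leq C\leq1+\log\beta.
\]
\end{lemma}

\begin{proof}
From $\ell(s)=\int_0^\infty\frac{s\,dr}{(1+r)(s+r)}$ we obtain
\[
C(t,s)=\int_0^\infty\frac{sr\,dr}{(1+r)(t+r)(s+r)}.
\]
This formula makes sense for all $t\geq0$ and $s>0$. It is increasing in $s$
and decreasing in $t$. Since $H=\int(h-1)\ell(h)$ is the covariance of $h$ and
$\ell(h)$,
\[
\begin{aligned}
H&=\iint\bigl(h(x)-h(y)\bigr)_+\bigl(\ell(h(x))-\ell(h(y))\bigr)\\
&=\iint h(x)c(x,y)^2\,C\bigl(h(y),h(x)\bigr).
\end{aligned}
\]
This proves the first assertion.

Let $\Theta(s):=s\log s-s+1$, so that $H=\int\Theta(h)$. For $1<s\leq\beta$,
concavity of the logarithm gives $2\Theta(s)\geq(s-1)\log s$. Hence
\[
C\geq C(1,s)=\frac{s\,\Theta(s)}{(s-1)^2}\geq\frac{\ell(s)}2,
\qquad 4C\,\Theta(s)\geq s\log^2s.
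\]
Together with $C\leq C(0,\beta)=\ell(\beta)$, this gives the bounds on $C$.
For $s\leq1$ we have $s\log^2s\leq2\Theta(s)\leq4C\,\Theta(s)$, because
$2\Theta(s)-s\log^2s$ vanishes at $1$ and has derivative $-\log^2s$.
Integrating completes the proof.
\end{proof}

The conditional variances of $S$ will be given by the function
\[
v(z):=\rho\,a(z)^2+\alpha\int\Bigl(m(y)-\frac\rho\alpha\,c(z,y)\Bigr)^2d\nu(y).
\]

\begin{lemma}\label{lem:three}
The average $\bar v:=\rho^{-1}\int(h-\alpha)v$ satisfies $\bar v\leq J/\alpha$.
\end{lemma}

\begin{proof}
Let $N:=\iint c^2$. Expand the square, using $\int(h-\alpha)=\rho=1-\alpha$ and
$m^2+2bm-a^2=-b^2$. This gives
\[
\frac J\alpha-\bar v
=J+N-\int ha^2+2\iint h(x)c(x,y)m(y)-\alpha\Bigl(N-\int b^2\Bigr).
\]
As $\int h=1$, the right-hand side is the triple integral of
\[
\begin{aligned}
&\bigl(h(x)+h(z)\bigr)c(x,y)^2-h(x)c(x,y)c(x,z)\\
&\qquad+2h(x)c(x,y)\bigl(c(y,z)-c(z,y)\bigr)
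-\frac\alpha2\bigl(c(x,y)-c(z,y)\bigr)^2.
\end{aligned}
\]
We show that the sum of this expression over the six orderings of any three
points is nonnegative. Label the points so that the values of $h$ are
$h_1\geq h_2\geq h_3$, and put
\[
r:=1-h_2/h_1,\qquad s:=1-h_3/h_2,\qquad t:=1-h_3/h_1.
\]
After division by $h_1$, the four terms contribute, in order,
\[
\begin{gathered}
(2-t)r^2+(2-r)(t^2+s^2),\qquad-2rt,\\
2rs-2(2-r)st,\qquad-\frac\alpha{h_1}\bigl(r^2+(t-s)^2\bigr).
\end{gathered}
\]
Since $\alpha/h_1\leq h_3/h_1=1-t$, their sum is at least
\[
r^2-2r(t-s)+(1-r+t)(t-s)^2=(r+s-t)^2+(t-r)(t-s)^2.
\]
This is nonnegative because $t\geq r$.
\end{proof}

Now fix a mixture $F$ and a level $\eta>1$. Under $\Q$, sample $W$ from $\Pi$.
Given $W$, let $Z_1,\dots,Z_n$ be independent with densities
$(k_i(W,\cdot)-\alpha)/\rho$. Independently of these and of each other, take
$Y_i\sim\mu_i$ and Bernoulli variables $\xi_i$ of mean $\rho$. Let $X_i:=Z_i$
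if $\xi_i=1$, and $X_i:=Y_i$ otherwise. Then $X$ has law $F\,d\mu$. (The same
splitting of a positive kernel is used in \cite{Marsh}.) Under $\Q$, functions
on the product space are evaluated at $X$. We use two filtrations,
\[
\cF_i:=\sigma(X_1,\dots,X_i),\qquad
\cG_i:=\sigma\bigl(Z_1,\dots,Z_n,\ (\xi_j,Y_j)_{j\leq i}\bigr).
\]

Put $F_i:=\int\prod_{j\leq i}k_j(w,x_j)\,d\Pi(w)$ and $F_0:=1$. As a function
of $x_i$, the ratio $h_i:=F_i/F_{i-1}$ is the conditional density of $X_i$
given $\cF_{i-1}$. It takes values in $[\alpha,\beta]$, being an average of
the $k_i(w,\cdot)$. Let $c_i,a_i,m_i,v_i,\bar v_i,H_i,J_i$ be the objects
attached to $h_i$ above. They depend on $x_1,\dots,x_{i-1}$.

Let $\sigma$ be the first $i$ with $F_i\geq\eta$, or $n$ if there is none.
Define the $\cF_{i-1}$-measurable coefficients
\[
\lambda_i:=1_{\{i\leq\sigma\}}H_i/J_i\in[0,C],
\]
with $0/0:=0$. Set $M:=\sum_i\lambda_im_i(x_i)$ and $S:=\sum_iS_i$, where
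\[
S_i:=\begin{cases}
\lambda_i\,a_i(Z_i),&\xi_i=1,\\
\lambda_i\bigl(m_i(Y_i)-\frac\rho\alpha\,c_i(Z_i,Y_i)\bigr),&\xi_i=0.
\end{cases}
\]
Finally, write
\[
\begin{gathered}
A:=\{F>\eta\},\qquad R:=\log F_\sigma-M,\qquad L:=\log\eta,\\
K:=C/\alpha,\qquad V:=K(L+\log\beta).
\end{gathered}
\]
The next lemma extends the edge comparison of \cite{Sh}.

\begin{lemma}\label{lem:comparison}
We have $\eta\,\E_\mu[1_AM]\leq\EQ[1_AS]$.
\end{lemma}

\begin{proof}
Let $x^{i\to y}$ be $x$ with its $i$-th coordinate replaced by $y$. For bounded
measurable $g$, put
\[
\Delta_ig(x):=\lambda_i\int c_i(x_i,y)\bigl(g(x)-g(x^{i\to y})\bigr)\,d\mu_i(y).
\]
Freeze all coordinates but the $i$-th. Then
$\int\Delta_ig\,d\mu_i=\lambda_i\int m_ig\,d\mu_i$. Conditionally on $Z$ and
$(\xi_j,Y_j)_{j\neq i}$, the mean of $S_ig(X)$ is
\[
\lambda_i\Bigl(\rho\,a_i(Z_i)g(Z_i)+\alpha\int m_ig\,d\mu_i
-\rho\int c_i(Z_i,y)g(y)\,d\mu_i(y)\Bigr).
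\]
This equals $\rho\,\Delta_ig(Z_i)+\alpha\int\Delta_ig\,d\mu_i$, which is the
conditional mean of $\Delta_ig(X)$. Consequently
\[
\EQ[1_AS]-\eta\,\E_\mu[1_AM]=\sum_i\E_\mu[(F-\eta)\,\Delta_i1_A].
\]
Each integrand is nonnegative, since $\Delta_i1_A\geq0$ on $A$ and
$\Delta_i1_A\leq0$ off $A$.
\end{proof}

\begin{lemma}\label{lem:moments}
Under $\Q$, the $S_i$ are $(\cG_i)$-martingale differences with $|S_i|\leq K$.
The sum $\Lambda:=\sum_i\EQ[S_i^2\mid\cG_{i-1}]$ satisfies
\[
\EQ\Lambda\leq V,\qquad\EQ(\Lambda-V)_+\leq8K\sqrt V.
\]
Moreover, $\EQ R=0$ and $\EQ R^2\leq6V$.
\end{lemma}

\begin{proof}
The first assertion follows from $\int m_i=0$, $|m_i|\leq1$ and
$0\leq c_i\leq1$. By the definition of $v_i$, we have
$\Lambda=\sum_i\lambda_i^2v_i(Z_i)$.

Let $T:=\sum_{i\leq\sigma}H_i$. Then $\log F_\sigma-T$ is a sum of
$(\cF_i)$-martingale differences, and $F_\sigma\leq\beta\eta$. By
Lemma~\ref{lem:entropy},
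\begin{equation}\label{eq:T}
\EQ T\leq L+\log\beta,\qquad\EQ(\log F_\sigma-T)^2\leq4C\,\EQ T\leq4V.
\end{equation}
For $i\leq\sigma$, both $\log h_i$ and $\lambda_im_i$ have mean $H_i$ under
$h_i\,d\mu_i$. They are nondecreasing functions of $h_i$, so their covariance
is nonnegative. By \eqref{eq:m} and Lemma~\ref{lem:entropy}, their difference
has variance at most $4CH_i+2\lambda_i^2J_i\leq6CH_i$. Summing gives the
assertions about $R$.

It remains to compare $\Lambda$ with $\bar\Lambda:=\sum_i\lambda_i^2\bar v_i$.
Lemma~\ref{lem:three} gives $\bar\Lambda\leq KT$. In one coordinate,
$v=\alpha\int m^2+\rho\chi$, where
\[
\chi(z):=a(z)^2-2\int c(z,y)m(y)\,d\nu(y)+\frac\rho\alpha\int c(z,y)^2\,d\nu(y).
\]
We have $|\chi(z)|\leq\frac3\alpha\bigl(\int c(z,y)^2d\nu(y)\bigr)^{1/2}$, and so
$\int h\chi^2\leq9J/\alpha^2$. Given $\cG_{i-1}$, the law of $X_i$ is
$\rho\delta_{Z_i}+\alpha\mu_i$. Given $\cF_{i-1}$, it is $h_i\,d\mu_i$. Therefore
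\[
v_i(Z_i)-\bar v_i=\EQ[\chi_i(X_i)\mid\cG_{i-1}]-\EQ[\chi_i(X_i)\mid\cF_{i-1}].
\]
Add and subtract $\chi_i(X_i)$. This writes $\Lambda-\bar\Lambda$ as the
difference of two centered martingales, one in each filtration. Each has second
moment at most
\[
9\alpha^{-2}\,\EQ\sum_i\lambda_i^4J_i\leq9\alpha^{-2}C^3\,\EQ T\leq9K^2V.
\]
Thus $\EQ\Lambda=\EQ\bar\Lambda\leq V$ and
$\EQ|\Lambda-\bar\Lambda|\leq6K\sqrt V$. Also
$\bar\Lambda\leq V+K|\log F_\sigma-T|$, and \eqref{eq:T} finishes the proof.
\end{proof}

The following estimate is Lindeberg's replacement argument for martingales;
compare \cite{Bolthausen}.

\begin{lemma}\label{lem:clt}
Let $d_1,\dots,d_n$ be martingale differences with $|d_i|\leq K$ and conditional
variances $s_i^2$. Let $\Lambda:=\sum_is_i^2$. For every $V>0$,
\[
\E\Bigl(\sum_id_i\Bigr)_+\leq\sqrt{\frac V{2\pi}}+K^{1/2}V^{1/4}
+\frac12\sqrt{\E(\Lambda-V)_+}.
\]
\end{lemma}

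\begin{proof}
Let $\Lambda_i:=\sum_{j\leq i}s_j^2$. Choose predictable $w_i\in[0,1]$ with
$w_i^2s_i^2=\Lambda_i\wedge V-\Lambda_{i-1}\wedge V$. The sum $\sum(1-w_i)d_i$
is centered, and its second moment is at most
$\E\sum(1-w_i^2)s_i^2=\E(\Lambda-V)_+$. Its positive part accounts for the last
term. Replacing $d_i$ by $w_id_i$, we may assume that $\Lambda\leq V$.

Let $G$ be standard normal and $u(x,t):=\E(x+\sqrt t\,G)_+$. Then
$u(x,t)\geq x_+$ and $|\partial_x^3u|\leq1/t$. For $\tau>0$, the sequence
$t_i:=\tau+V-\Lambda_i\geq\tau$ is predictable, and $u(x,t_{i-1})$ is the average
over $G$ of $u(x+s_iG,t_i)$. Given the past, $d_i$ and $s_iG$ have the same
first two moments. Their third absolute moments are at most $Ks_i^2$ and
$2Ks_i^2$. By Taylor's formula, the conditional mean of the $i$-th increment of
$u(d_1+\dots+d_i,t_i)$ is at most $Ks_i^2/(2\tau)$. Hence
\[
\E\Bigl(\sum_id_i\Bigr)_+\leq\sqrt{\frac{V+\tau}{2\pi}}+\frac{KV}{2\tau}
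\leq\sqrt{\frac V{2\pi}}+\frac\tau{2\sqrt V}+\frac{KV}{2\tau}.
\]
Take $\tau=K^{1/2}V^{3/4}$.
\end{proof}

\begin{theorem}\label{thm:product}
Let $F$ be an $(\alpha,\beta)$-mixture, let $\eta>1$, and put
$\delta:=\kappa(\alpha,\beta)/\sqrt{\log\eta}$. Then
\[
\eta\,\mu(F>\eta)\leq\min\bigl\{6\delta,\ \delta+30\,\delta^{3/2}\bigr\}.
\]
If $F=T_\rho f$ on the Boolean cube, then also, for every $\eta>1$,
\begin{equation}\label{eq:alleta}
\mu(T_\rho f>\eta)\leq\frac{\sqrt{D(\rho)}}\rho\sqrt{\frac{1+\rho}{1-\rho}}\;
\frac1{\eta\sqrt{\log\eta}}.
\end{equation}
\end{theorem}

\begin{proof}
Put $\psi:=\eta\mu(A)\leq1$ and $\varepsilon:=\sqrt{K/L}=\sqrt{2\pi}\,\delta$.
On $A$ we have $L\leq\log F_\sigma=M+R$. Integrate this against
$\eta1_A\,d\mu$ and apply Lemma~\ref{lem:comparison}:
\[
\psi L\leq\EQ[1_AS]+\EQ[R\,\eta1_A/F].
\]
The variable $\eta1_A/F$ lies in $[0,1]$ and has $\Q$-mean $\psi$, while $R$ is
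centered. Thus
\begin{equation}\label{eq:master}
\psi L\leq\EQ[1_AS]+\sqrt{\psi(1-\psi)\,\EQ R^2}.
\end{equation}

The first bound is trivial if $\varepsilon>\frac12$, so let
$\varepsilon\leq\frac12$. Since $\log\beta\leq2K$,
\[
V/L^2\leq\varepsilon^2(1+2\varepsilon^2)\leq\tfrac32\varepsilon^2.
\]
By Lemma~\ref{lem:moments} and Cauchy--Schwarz, $\EQ[1_AS]\leq\frac12\sqrt V$.
Then \eqref{eq:master} gives
\[
\psi\leq\frac{1+\sqrt6}2\sqrt{\frac32}\;\varepsilon\leq2.2\,\varepsilon\leq6\delta.
\]
Lemmas~\ref{lem:moments} and~\ref{lem:clt} give the sharper estimate
\[
\EQ[1_AS]\leq\sqrt{V/(2\pi)}+(1+\sqrt2)K^{1/2}V^{1/4}.
\]
Insert this in \eqref{eq:master}, and use $\psi\leq2.2\,\varepsilon$ in the last
term:
\[
\psi\leq\frac{\varepsilon+\varepsilon^3}{\sqrt{2\pi}}
+\Bigl((1+\sqrt2)(3/2)^{1/4}+\sqrt{19.8}\Bigr)\varepsilon^{3/2}
\leq\delta+7.5\,\varepsilon^{3/2}.
\]
As $(2\pi)^{3/4}<4$, this is at most $\delta+30\,\delta^{3/2}$.

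On the cube, \eqref{eq:alleta} says that $\psi\leq\varepsilon$. Here
$h_i(x)=1+ux$ with $|u|\leq\rho$, and $H_i=D(u)\geq u^2/2$. For $i\leq\sigma$
and $u\neq0$ we have $\lambda_im_i(x)=D(u)x/u$, so
\[
\log h_i(x)-\lambda_im_i(x)=-\frac{\log(1-u^2)}{2u}\,(x-u).
\]
Since $|\log(1-u^2)|\leq u^2/\sqrt{1-u^2}$, the conditional variance of this
increment is at most $u^2/4\leq H_i/2$. Let $y:=\sqrt{(1-\rho)/(1+\rho)}$. Then
$Ky^2=D(\rho)/\rho^2\geq\frac12$ and $\log\beta\leq\log(1/y)$. It follows that
\[
\EQ R^2\leq y^2V,\qquad V/L^2\leq\varepsilon^2\bigl(1+2\varepsilon^2(1-y)\bigr).
\]
Suppose that $\psi>\varepsilon$, and put $z:=\max(\psi,\frac12)$. Because
$\Q(A)\geq\psi$, both $\psi(1-\psi)$ and the variance of $1_A$ are at most
$z(1-z)$. Now \eqref{eq:master} and $2z^3(1-z)\leq\frac14$ yield
\[
\frac{\psi^2}{\varepsilon^2}\leq z(1-z)(1+y)^2\bigl(1+2z^2(1-y)\bigr)
\leq\frac{(1+y)^2(2-y)}4\leq1,
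\]
a contradiction.
\end{proof}

\begin{theorem}\label{thm:limit}
Let $(\Omega,\nu)$ be a finite probability space with smallest mass
$p\in(0,1)$, and let $0<\rho<1$. Then
\[
\lim_{\eta\to\infty}\eta\sqrt{\log\eta}\,\sup_{n,f}\nu^{\otimes n}(T_\rho f>\eta)
=\kappa\bigl(1-\rho,\,1-\rho+\rho/p\bigr),
\]
where $f$ ranges over probability densities. In particular, \eqref{eq:cube}
holds.
\end{theorem}

\begin{proof}
The upper bound is Theorem~\ref{thm:product} with \eqref{eq:parameters}. For the
lower bound, fix a point $\omega$ of mass $p$ and a number $0<r\leq\rho$. Put
$\alpha:=1-r$ and $\beta:=1-r+r/p$, and let $h$ equal $\beta$ at $\omega$ and
$\alpha$ elsewhere. Then
\[
T_\rho f=\prod_ih(x_i)\qquad\text{for}\qquad
f:=\prod_i\Bigl(1-\frac r\rho+\frac r{\rho p}1_{\{x_i=\omega\}}\Bigr).
\]
With $q:=p\beta$, the quantities attached to $h$ satisfy
\[
\alpha J=q(1-q)(1-\alpha/\beta)^2,\qquad H=C(\alpha,\beta)J.
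\]
For $\eta_{n,k}:=\beta^k\alpha^{n-k}$ we have
\[
\eta_{n,k}\,\nu^{\otimes n}(T_\rho f\geq\eta_{n,k})
=\sum_{j=k}^n\Bigl(\frac\alpha\beta\Bigr)^{j-k}\binom njq^j(1-q)^{n-j}.
\]
Let $n\to\infty$ with $k-nq$ bounded. By the local de Moivre--Laplace theorem,
the sum is asymptotic to $(2\pi\alpha nJ)^{-1/2}$. Since
$\log\eta_{n,k}=nH+O(1)$, it is also asymptotic to
$\kappa(\alpha,\beta)/\sqrt{\log\eta_{n,k}}$.

To reach every large $\eta$, suppose that $\log\beta/\log\alpha$ is irrational,
and fix $\varepsilon>0$. For $n_0:=\lfloor H^{-1}\log\eta\rfloor$ and
$k_0:=\lfloor n_0q\rfloor$, the difference $\log\eta-\log\eta_{n_0,k_0}$ stays in
a fixed compact interval. The group $\mathbb{Z}\log\alpha+\mathbb{Z}\log\beta$ is
dense, so one finite subset of it meets $(x,x+\varepsilon)$ for every $x$ in that
interval. A bounded change of $(n_0,k_0)$ therefore gives
$\eta<\eta_{n,k}<e^\varepsilon\eta$. Hence the lower limit in the theorem is at
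least $e^{-\varepsilon}\kappa(\alpha,\beta)$.

The ratio $\log\beta/\log\alpha$ is a nonconstant analytic function of
$r\in(0,1)$, so it is irrational for a dense set of $r$. Let
$\varepsilon\downarrow0$, and then let $r\uparrow\rho$ through this set.
\end{proof}

The lower bound did not use the minimality of $p$. Taking $\rho=1-\alpha$ and
$p=(1-\alpha)/(\beta-\alpha)$ shows that the leading constant in
Theorem~\ref{thm:product} is optimal for every pair $(\alpha,\beta)$.

\begin{remark}\label{rem:open}
The error term in Theorem~\ref{thm:product} cannot be dropped, even on the cube.
Let $f\,d\mu$ be a point mass, let $n=\lfloor(1-\rho)^{-1}\rfloor$, and take
$\eta$ just below $(1+\rho)^n$. As $\rho\uparrow1$, we get
$\eta\mu(T_\rho f>\eta)\to e^{-1/2}$, whereas $\delta\to\pi^{-1/2}<e^{-1/2}$.
So the best constant valid for all $\eta>1$ on the cube lies in
$[\kappa,\sqrt{2\pi}\,\kappa]$, and it exceeds $\kappa$ when $\rho$ is close to
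$1$. We do not know its value. Nor do we know whether the supremum defining
$\Psi^\gamma_\rho(\eta)$ can be restricted to dimension one, although
\eqref{eq:gauss} shows this up to a polynomially small relative error.
\end{remark}

\section{The role of AI in this note}

The arguments and the text were produced by an AI model (Claude). They have not
been formally verified.

\end{document}
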